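# Fluctuations of all orders for polynomials in free variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x_1,\dots,x_r$ be free to all orders, as are limits of independent unitarily invariant random matrices. For every noncommutative polynomial $P$, every order $n$ and every genus $g$, we give a finite formula for the resolvent correlator $W_{g,n}$ of $P(x_1,\dots,x_r)$. Its inputs are the correlators of the individual variables and one matrix-valued function determined by their first-order laws. If the input correlators are holomorphic off their spectra, so are those of $P$, and algebraicity is preserved as well. For random matrices the formula gives the complete $1/N$ expansion at all non-real spectral parameters. The proof rests on a characterization of freeness of all orders by moments of centred words, and on a factorization theorem for invertible matrices over a free product. We also prove the formula for cumulants with products as arguments in every order and genus.

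## 1. Introduction

Following [CMSS, BCGLS], a *surfaced probability space* is a unital complex algebra $\mathcal A$ with symmetric multilinear forms $\varphi_{g,n}:\mathcal A^n\to\mathbb C$, for $g\ge0$ and $n\ge1$, that are tracial in each argument. We write $\tau=\varphi_{0,1}$ and require $\tau(1)=1$. All other forms vanish when an argument is $1$. The forms model the expansion of classical cumulants of traces of $N\times N$ random matrices:

$$\operatorname{cum}_n(\operatorname{Tr}b_1,\dots,\operatorname{Tr}b_n)=\sum_{g\ge0}N^{2-2g-n}\varphi_{g,n}(b_1,\dots,b_n).\tag{1}$$

The *correlators* of $x\in\mathcal A$ are the series at infinity

$$W^x_{g,n}(z_1,\dots,z_n)=\varphi_{g,n}\big((z_1-x)^{-1},\dots,(z_n-x)^{-1}\big).$$

A central problem of higher-order free probability is to compute the correlators of a polynomial in free variables from those of the variables. It is the motivation for the product formulas in [AMS] and [ALS].

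### Previous results

- **Any polynomial, $(g,n)=(0,1)$.** Belinschi, Mai and Speicher [BMS] solved the problem by linearization and subordination.
- **Sums, all $(g,n)$.** This case follows from the one-variable functional relations of Borot, Charbonnier, Garcia-Failde, Leid and Shadrin [BCGLS]. The case $(0,2)$ is due to Collins, Mingo, Śniady and Speicher [CMSS].
- **A product of two variables, $(0,2)$.** Arizmendi, Lionni and Sigarreta [ALS] recently found a functional formula.
- **Any polynomial, $(0,2)$, special inputs.** Formulas are known for Gaussian matrices [DMB] and for Wigner and diagonal matrices [BCDF].
- **Existence of expansions.** For Haar unitary and deterministic matrices, see [GN, Pa]; for smooth multi-trace statistics, see [MT]. Parraud [Pa] also shows that his coefficients are supported on the limiting spectrum. These works do not give finite formulas for the correlators.
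- **Cumulants with products as arguments.** The formula is known in genus zero for order one [KS], order two [MST] and order three [AMS].

### New results

Theorem 4, the main result, solves the problem for **every polynomial and every $(g,n)$**, assuming that the input correlators are holomorphic off their spectra. To my knowledge it is new for general inputs already at $(0,2)$. It also extends the preservation of algebraicity [SS, An] from $(0,1)$ to all $(g,n)$. Theorem 5 transfers the formula to random matrices.

Three further results are of independent interest.

- Theorem 1 extends [KS, MST, AMS] to all orders and genera.
- Theorem 2 extends Voiculescu's definition of freeness, and the second-order definition of Mingo and Speicher [MS], to all orders and genera.
- Theorem 3 is a form of subordination that has no poles and holds on the whole resolvent set.

Several ideas are borrowed. Linearization is used as in [BMS]. Lemma 7 is due to Berkolaiko and Kuipers [BK], and its proof here follows Novaes [No]. Contracting chains in maps is a standard enumerative device [CMS]. Expansions of resolvents in centred alternating words go back to Haagerup and Lehner (see [Le]) and are related to non-backtracking operators [BC]. We treat only unitary symmetry.

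## 2. Definitions and statements

### 2.1. Cumulants

Treat $N$ as a formal variable. Then (1) defines an expectation $\mathbb E$, with values in $\mathbb C((N^{-1}))$, on polynomials in the symbols $\operatorname{Tr}b$. For $\sigma\in S_m$, let $\#\sigma$ be its number of cycles, let $|\sigma|=m-\#\sigma$, and put

$$\operatorname{Tr}_\sigma(b)=\prod_{\text{cycles of }\sigma}\operatorname{Tr}(b_ib_{\sigma(i)}\cdots).$$

The central function $\rho\mapsto N^{\#\rho}$ has a convolution inverse, the Weingarten function $\operatorname{Wg}$. Define $K$ and $\kappa$ by

$$\mathbb E\operatorname{Tr}_\sigma(b)=\sum_{\pi\in S_m}K(\pi)N^{\#(\pi^{-1}\sigma)},\qquad K(\pi)=\sum_{\mathcal V\ge\pi}\ \prod_{V\in\mathcal V}\kappa(\pi|_V).\tag{2}$$

Here $\mathcal V$ runs over set partitions whose blocks are unions of cycles of $\pi$. The coefficients in

$$\kappa(\pi)=\sum_{g\ge0}N^{2-2g-m-\#\pi}\kappa_g(\pi)[b_1,\dots,b_m]$$

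are the free cumulants of [BCGLS]. For $g=0$ they are those of [CMSS]. Unital subalgebras $\mathcal A_1,\dots,\mathcal A_r$ are *free to all orders* if all their mixed cumulants $\kappa_g$ vanish.

Split $\{1,\dots,m\}$ into $q$ consecutive intervals. Let $B_j$ be the ordered product of the $b_i$ in the $j$th interval, and let $I$ be the set of right endpoints. For $\sigma\in S_q$, obtain $\hat\sigma\in S_m$ by replacing each $j$ in the cycle notation by the $j$th interval. A permutation *separates* $I$ if none of its cycles contains two points of $I$.

**Theorem 1 (products as arguments).** For all $g$ and $\sigma$,

$$\kappa_g(\sigma)[B_1,\dots,B_q]=\sum_{\pi,\ \mathcal V\ge\pi,\ (h_V)}\ \prod_{V\in\mathcal V}\kappa_{h_V}(\pi|_V)[b_i:i\in V].$$

The sum is subject to three conditions: $\mathcal V\vee\hat\sigma$ has one block, $\pi^{-1}\hat\sigma$ separates $I$, and $\epsilon+\sum_Vh_V=g$, where

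$$2\epsilon=2+m+\#\pi-2\#\mathcal V-\#(\pi^{-1}\hat\sigma)-\#\sigma .$$

One has $\epsilon\ge0$, and $\epsilon=0$ defines the non-crossing partitioned permutations [CMSS]. The cases $g=0$ and $\#\sigma=1,2,3$ are therefore the theorems of [KS], [MST] and [AMS].

### 2.2. Freeness in terms of moments

Call $1,\dots,r$ *colours*. A *letter* of colour $k$ is an element of $\mathcal A_k$. A *reduced word* is a product of at least two centred letters in which cyclically adjacent colours differ. Modulo commutators, letters and reduced words span the algebra generated by the $\mathcal A_k$.

A **flow map** is a compact oriented surface built from disjoint connected surfaces with boundary (*vertices*) by attaching disjoint bands (*edges*). Every edge has a direction and a colour. There are three kinds of vertices.

- A *source* has a colour $k$, a genus $h\ge0$ and $l\ge1$ boundary circles. All its edges are outgoing and have colour $k$. A circle may have no edges, and is then called *bare*.
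- A *saddle* is a disc of even degree at least four. Its edges have one colour and are alternately incoming and outgoing.
- A *sink* is a disc of degree at least one. Its edges are incoming and have arbitrary colours.

A *corner* is a boundary arc of a source between consecutive edges. The *faces* are the boundary components of the whole surface. Every face must contain a corner or be a bare circle. Circles and faces are read in the boundary orientation.

The map has *type $(g,n)$* if it is connected, has genus $g$, and has $n$ faces, labelled $1,\dots,n$. Maps are taken up to orientation-preserving homeomorphisms respecting all these data. The group $\operatorname{Aut}\Gamma$ consists of the permutations of edges induced by such homeomorphisms. A *leaf* is a disc vertex of degree one. Euler's formula reads

$$\sum_{\text{vertices }v}\big(\tfrac12\deg v-\chi(v)\big)=2g-2+n.\tag{3}$$

Let each of $w_1,\dots,w_n$ be a letter or a reduced word. A map *spelling* $w_1,\dots,w_n$ is a flow map with the following labelling.

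- If $w_j$ is a letter, it is placed on face $j$, which must be a bare circle.
- If $w_j$ is a reduced word, its letters are placed bijectively and in cyclic order on the corners of face $j$.
- Each letter lies on a source of its own colour.

A source of genus $h$ with $l$ circles has *weight* $\varphi_{h,l}(f_1,\dots,f_l)$, where $f_i$ is the product of the letters around its $i$th circle.

**Theorem 2 (moment characterization of freeness).** The algebras $\mathcal A_1,\dots,\mathcal A_r$ are free to all orders if and only if, for all $g,n$ and all such $w_1,\dots,w_n$,

$$\varphi_{g,n}(w_1,\dots,w_n)=\sum_\Gamma(-1)^{\#\text{saddles}}\prod_{\text{sources }v}\operatorname{weight}(v).\tag{4}$$

The sum runs over the finitely many leafless maps of type $(g,n)$ spelling $w_1,\dots,w_n$.

In a connected leafless map with an edge, every term of (3) is nonnegative. There is no such map of type $(0,1)$, so $\tau$ vanishes on reduced words. This is Voiculescu's condition. In type $(0,2)$, such a map is a closed chain of discs of degree two, which gives the spoke formula of [MS].

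### 2.3. A factorization theorem

Colour the indices $1,\dots,D$, and let $p_k$ be the diagonal projection onto those of colour $k$. For $D\times D$ matrices, $\operatorname{tr}$ denotes the sum of the diagonal entries and $E$ applies $\tau$ entrywise.

A matrix is *column-pure* if each column of colour $k$ has entries in the $k$th algebra. A column-pure matrix $a$ is *reduced* if $Ea=0$ and $p_kap_k=0$ for all $k$.

**Theorem 3 (factorization).** Let $(\mathcal M,\tau)$ be the free product of von Neumann algebras $\mathcal M_1,\dots,\mathcal M_r$ with faithful normal tracial states. Let $T\in M_D(\mathcal M)$ be column-pure and invertible. Then there is $c\in GL_D(\mathbb C)$ with

$$\Pi_k:=E(Tp_kT^{-1})=c\,p_k\,c^{-1}\qquad(1\le k\le r).\tag{5}$$

For any such $c$, the block $A_k=p_kc^{-1}Tp_k$ is invertible in $p_kM_D(\mathcal M_k)p_k$. With $A=\sum_kA_k$, we have

$$T=c\,(1-a)\,A,\qquad a\text{ reduced},\qquad\sum_m\|a^m\|_2^2<\infty.\tag{6}$$

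Conversely, every factorization (6) with $A$ block diagonal satisfies (5). If $a,a'$ come from two such matrices $T,T'$, then the map $\xi\mapsto E(a\xi a')$ on $M_D(\mathbb C)$ has spectral radius less than one.

### 2.4. The main formula

A *rung* is a disc source of degree two. A *link* is a sink of degree two whose edges both come directly from rungs. A **skeleton** is a leafless flow map without links, with one change to the rules: rungs are uncoloured, and their two edges may have different colours. For $2g-2+n>0$ there are finitely many skeletons of type $(g,n)$ (Lemma 8).

Suppose we are given reduced matrices $a_1,\dots,a_n$ and elements $y_{jk}\in\mathcal A_k$, for $j\le n$ and $k\le r$. Define linear maps on $M_D(\mathbb C)$ by

$$\Theta_{ij}(\xi)=E(a_i\xi a_j),\qquad\Lambda_{ij}=\Theta_{ij}(1-\Theta_{ij})^{-1}.$$

A *state* of a skeleton assigns to each corner an index in $\{1,\dots,D\}$ whose colour is that of the edge following the corner. A corner has *label* $(j;u,v)$ if it lies in face $j$, has index $v$, and the preceding corner of that face has index $u$. Weights are assigned as follows.

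- On a source other than a rung, a corner labelled $(j;u,v)$ carries the letter $(a_j)_{uv}$. A bare face $j$ carries $y_{jk}$, where $k$ is the colour of the source. The weight is then as in §2.2.
- A rung with corners $(i;u,v)$ and $(j;u',v')$ has weight $\big(\Lambda_{ij}(e_{vu'})\big)_{uv'}$, where $e_{vu'}$ is a matrix unit.

Let $w(\Gamma)$ be $(-1)^{\#\text{saddles}}$ times the sum over states of the product of these weights. Put

$$F_{0,2}=\sum_k\varphi_{0,2}(y_{1k},y_{2k})-\log\det(1-\Theta_{12}),\tag{7}$$

$$F_{g,n}=\sum_{\text{skeletons }\Gamma\text{ of type }(g,n)}\frac{w(\Gamma)}{|\operatorname{Aut}\Gamma|}\qquad(2g-2+n>0).\tag{8}$$

Our hypothesis is the following.

> **(H)** The variables $x_1,\dots,x_r$ are free to all orders. Under $\tau$, each $x_k$ has the moments of a probability measure $\mu_k$ with compact support $\Sigma_k\subset\mathbb R$. Each $W^{x_k}_{h,l}$ converges near infinity and extends holomorphically to $(\widehat{\mathbb C}\setminus\Sigma_k)^l$.

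It holds, for example, for limits of GUE matrices, complex Wishart matrices of fixed ratio, and Haar-rotated matrices with a fixed spectral law. For functions $f_i$ holomorphic near $\Sigma_k$, we set

$$\varphi_{h,l}\big(f_1(x_k),\dots,f_l(x_k)\big)=\oint\!\cdots\!\oint W^{x_k}_{h,l}(t_1,\dots,t_l)\prod_if_i(t_i)\frac{dt_i}{2\pi \mathrm i}.\tag{9}$$

Write $\operatorname{spec}P$ for the spectrum of $P(x_1,\dots,x_r)$ in the free product $\mathcal M$ of the algebras $L^\infty(\mu_k)$.

A *linearization* of $P$ is a column-pure polynomial matrix $T(z)=ze_{11}+T(0)$ whose lower right $(D-1)\times(D-1)$ block has a polynomial inverse, with Schur complement $z-P$. Thus $T(z)$ is invertible exactly when $z-P$ is, and $(T(z)^{-1})_{11}=(z-P)^{-1}$.

Linearizations always exist. For each monomial $\lambda x_{k_1}\cdots x_{k_d}$ of $P$, draw a directed cycle $1\to v_1\to\dots\to v_d\to1$ on new vertices $v_i$. Give $v_i$ colour $k_i$, and give vertex $1$ any colour. Give the edge into $v_i$ weight $x_{k_i}$ and the last edge weight $\lambda$. Then subtract the weighted adjacency matrix from $\operatorname{diag}(z,1,\dots,1)$.

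**Theorem 4 (main theorem).** Assume (H). Let $P$ be any polynomial and $T(z)$ a linearization. For $z\notin\operatorname{spec}P$, factor

$$T(z)=c(z)(1-a(z))A(z)$$

as in Theorem 3, with $c$ locally holomorphic. In (7) and (8), take

$$a_j=a(z_j),\qquad y_{jk}=-\log\det A_k(z_j).$$

Then for every $(g,n)\ne(0,1)$,

$$\boxed{\,W^P_{g,n}(z_1,\dots,z_n)=(-1)^n\,\partial_{z_1}\cdots\partial_{z_n}F_{g,n}\,.}\tag{10}$$

More precisely, the right side is independent of the local choices, is holomorphic on $(\mathbb C\setminus\operatorname{spec}P)^n$, and has Laurent series $W^P_{g,n}$ at infinity. If all $W^{x_k}_{h,l}$ are algebraic functions, then so is $W^P_{g,n}$.

Here $\det A_k(z)$ is an ordinary polynomial in the single variable $x_k$. The matrix $c(z)$ depends only on $T(z)$ and $\mu_1,\dots,\mu_r$. It solves the finite system

$$\int c^{-1}Tp_k\,(p_kc^{-1}Tp_k)^{-1}\,d\mu_k=p_k\qquad(1\le k\le r).\tag{11}$$

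Up to a block diagonal right factor, it is the only solution with invertible blocks $A_k$ that satisfies the summability condition in (6).

**Example.** For $P=x_1+x_2$ and large $z$, take

$$T=\begin{pmatrix}z-x_1&-x_2\\-1&1\end{pmatrix},\qquad c^{-1}=\begin{pmatrix}1&z-\omega_1\\1&\omega_2\end{pmatrix},\qquad f=\omega_1+\omega_2-z.$$

Then $A_k=\omega_k-x_k$, and the nonzero entries of $a$ are $f(\omega_k-x_k)^{-1}-1$. System (11) becomes the usual subordination equations $W^{x_k}_{0,1}(\omega_k)=1/f$. Writing $\Delta$ for the difference of the values at $z_1$ and $z_2$, we find

$$-\log\det(1-\Theta_{12})=\log\frac{\Delta\omega_1\,\Delta\omega_2}{\Delta z\,\Delta f}.$$

This recovers the known second-order formula for sums.

**Theorem 5 (random matrices).** Assume (H). Let $X_1,\dots,X_r$ be independent unitarily invariant Hermitian $N\times N$ random matrices of norm at most $R_0$. Suppose that for some $R_1>R_0$ and all $k,n,G$,

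$$\operatorname{cum}_n\big(\operatorname{Tr}(z_1-X_k)^{-1},\dots,\operatorname{Tr}(z_n-X_k)^{-1}\big)=\sum_{g<G}N^{2-2g-n}W^{x_k}_{g,n}+O(N^{2-2G-n})$$

uniformly on $|z_1|=\dots=|z_n|=R_1$. Then for every self-adjoint $P$, the same expansion holds for $P(X_1,\dots,X_r)$, with coefficients $W^P_{g,n}$, locally uniformly on $(\mathbb C\setminus\mathbb R)^n$.

## 3. Proof of Theorem 1

Identify $\{1,\dots,q\}$ with $I$, and let $S_I$ fix the other points. Let $\eta$ be the product of the increasing cycles on the intervals. Then $\hat\sigma=\eta\sigma$ and $\operatorname{Tr}_\sigma(B)=\operatorname{Tr}_{\eta\sigma}(b)$.

Every $\rho\in S_m$ factors uniquely as $\rho=\theta\rho'$, with $\rho'\in S_I$ and $\theta$ separating $I$. Indeed, the first-return map of $\theta\rho'$ to $I$ is the first-return map of $\theta$ composed with $\rho'$, and $\theta$ separates $I$ exactly when its first-return map is the identity.

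The cycles of $\rho$ meeting $I$ correspond to the cycles of $\rho'$ on $I$. The other cycles of $\rho$ are the $\#\theta-q$ cycles of $\theta$ avoiding $I$. Hence, counting $\#\rho'$ on $I$,

$$\mathbb E\operatorname{Tr}_\sigma(B)=\sum_{\rho'\in S_I}N^{\#\rho'}\sum_{\theta\text{ separating }I}K^b(\eta\sigma\rho'^{-1}\theta^{-1})\,N^{\#\theta-q}.$$

Since (2) determines $K$ uniquely,

$$K^B(\sigma)=\sum_{\pi:\ \pi^{-1}\hat\sigma\text{ separates }I}N^{\#(\pi^{-1}\hat\sigma)-q}\sum_{\mathcal V\ge\pi}\ \prod_{V\in\mathcal V}\kappa^b(\pi|_V).$$

Group the terms by $\mathcal V\vee\hat\sigma$, which corresponds to a partition of $\{1,\dots,q\}$ coarser than $\sigma$. Both the separation condition and the weight factor over its blocks. By uniqueness in the second relation of (2), $\kappa^B(\sigma)$ is the sum of the terms with one block. Comparing powers of $N$ proves the theorem. ∎

## 4. Proof of Theorem 2

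### 4.1. Haar averages

Let $b_1,\dots,b_m$ be letters and let $\gamma\in S_m$. Let $Y=Y_1\cdots Y_r$, where $Y_k$ is a product of traces of elements of $\mathcal A_k$. Put

$$H(\gamma,b;Y)=\sum_{\alpha,\pi}N^{\#(\pi^{-1}\gamma)}\prod_{k=1}^r\operatorname{Wg}(\alpha_k^{-1}\pi_k)\;\mathbb E\big[\operatorname{Tr}_{\alpha_k}(b)\,Y_k\big].\tag{12}$$

Here $\alpha,\pi\in S_m$ preserve colours, and $\alpha_k,\pi_k$ are their restrictions to colour $k$.

**Lemma 6.** The following are equivalent.

1. The algebras are free to all orders.
2. The identity $\mathbb E[\operatorname{Tr}_\gamma(b)Y]=H(\gamma,b;Y)$ always holds.
3. This identity holds whenever every cycle of $\gamma$ spells a reduced word, including the case $m=0$.

*Proof.* We first show that $H$ is unchanged by three moves:

- multiplying together two adjacent letters of the same colour;
- deleting a letter $1$ from a cycle of length at least two;
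- moving a one-letter cycle into $Y$.

Omit the symbols $\mathbb E$ from (12) and substitute $N\times N$ matrices, with $N$ large. By the Weingarten formula, the result is the average of $\operatorname{Tr}_\gamma(b)Y$ under conjugation by independent Haar unitaries, one for each colour. This average is invariant under the moves. Distinct multilinear trace monomials are linearly independent on large matrices, and their coefficients are rational in $N$. So the invariances are formal identities. Applying $\mathbb E$ colour by colour gives the claim.

By (2), mixed cumulants vanish exactly when $K(\pi)=\prod_kK(\pi_k)$ for colour-preserving $\pi$ and $K(\pi)=0$ otherwise. This is equivalent to condition 2 with $Y=1$. The third move then gives general $Y$.

To deduce condition 2 from condition 3, induct on $m$. If the first or third move applies, it lowers $m$. Otherwise, write each letter as its centred part plus a scalar. The fully centred term is covered by condition 3, and the second move shortens every other term. ∎

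### 4.2. The Weingarten function as a sum over saddles

A *network* is a ribbon graph with directed edges. Its vertices are saddles, $m$ labelled inputs with one outgoing edge each, and $m$ labelled outputs with one incoming edge each.

Since directions alternate at saddles, the sides of the edges join into directed paths, called *strands*. A strand is *forward* if its direction agrees with the boundary orientation, and *backward* otherwise. We require that no strand be closed, and that the forward strand from input $i$ end at output $i$. The backward strand from input $i$ ends at an output $\rho(i)$. This defines $\rho\in S_m$.

**Lemma 7** ([BK, No])**.** Summing over networks with permutation $\rho$,

$$\sum(-N)^{\#\text{saddles}}N^{-\#\text{edges}}=\operatorname{Wg}(\rho).$$

*Proof.* Fix $d\ge m$. Let $Z$ be the upper left $d\times d$ block of a Haar unitary of size $N\ge2d$. Then $\operatorname{Wg}(\rho)$ is the mean of $\prod_iZ_{ii}\overline{Z_{\rho(i)i}}$. On $\|Z\|<1$, the density of $Z$ is proportional to $\det(1-Z^*Z)^{N-2d}$ (see [Co]), that is, to

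$$\exp\Big(-N\operatorname{Tr}Z^*Z-N\sum_{j\ge2}\tfrac1j\operatorname{Tr}(Z^*Z)^j+2d\sum_{j\ge1}\tfrac1j\operatorname{Tr}(Z^*Z)^j\Big).$$

Its unique maximum is at $0$ and is nondegenerate. Laplace's method and Wick's formula therefore give the asymptotic expansion of the mean as a sum over ribbon graphs in which every component meets a labelled vertex.

Each edge contributes $N^{-1}$, each saddle $-N$, each vertex from the last sum $2d$, and each closed strand $d$. The labels exclude automorphisms. Finitely many graphs contribute to each power of $N$, so each coefficient is a polynomial in $d$. For every $d\ge m$ it equals the corresponding coefficient of $\operatorname{Wg}(\rho)$, so it is constant. Setting $d=0$ leaves exactly the networks. ∎

### 4.3. Gluing

Given $w_1,\dots,w_n$, let the cycles of $\gamma$ spell the reduced words, and put the traces of the single letters into $Y$. Expand each expectation in (12) into classical cumulants, using (1). Expand each Weingarten function by Lemma 7. We claim that the resulting terms correspond bijectively to the flow maps, connected or not, that spell $w_1,\dots,w_n$.

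Start with such a map. Let $\alpha$ be the cyclic order of the corners around the source circles. The sources group the cycles of $\alpha$ and the factors of $Y$ into blocks of one colour, and give each block a genus. This is precisely a term in the cumulant expansion.

Give the label $i$ to the start of the edge following corner $i$. Give the same label to the edge-end at which its forward strand reaches a sink. Removing sources and sinks leaves one network for each colour. These have no closed strands, because a closed strand would be a face with no corner that is not a bare circle.

Let $\rho$ be the combined permutation of these networks, and let $\beta$ be the cyclic order of the labels at the sinks. From corner $i$, the face runs to the sink-end $i$, passes to the sink-end $\beta(i)$, returns along a backward strand to input $\rho^{-1}\beta(i)$, and enters the next corner. So the spelling condition is

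$$\gamma=\alpha\rho^{-1}\beta .$$

With $\pi=\alpha\rho^{-1}$, this says $\beta=\pi^{-1}\gamma$. Conversely, any sources and networks can be glued to sinks prescribed by this equation. This proves the claim.

In (12), a source contributes $N^{2-2h-l}$, a saddle or sink contributes $N$, and an edge contributes $N^{-1}$. The total is $N^{\chi(\Gamma)}$, and the remaining factor is the summand in (4).

A source leaf has weight $\tau(b_i)=0$. A sink leaf means $\beta(i)=i$ for some $i$. Then $\gamma(i)=\pi(i)$ has the colour of $i$, which is impossible in a reduced word. Thus only leafless maps contribute.

Weights multiply over connected components. By the classical moment–cumulant formula, condition 3 of Lemma 6 is therefore equivalent to (4) for all $g$ and $n$. In a connected leafless map the number of corners is $m$, and (3) bounds the saddles and the genera, so the sum in (4) is finite. ∎

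**Remark.** If leaves are retained, this expansion applies to arbitrary words. Together with the three moves, it shows that (12) defines a free product of surfaced probability spaces. A family that is free only in the genus-zero sense of [CMSS] therefore has the same genus-zero distribution as a family free to all orders. Our genus-zero formulas apply to it as well.

## 5. Reduction to skeletons

**Lemma 8.** For $2g-2+n>0$ there are finitely many skeletons of type $(g,n)$.

*Proof.* A connected map without edges is a single source. Otherwise, call a vertex *essential* if it is not a disc of degree two. An essential vertex contributes at least $\frac16\deg v$ to (3), and the other vertices contribute zero. Thus the essential vertices have total degree at most $6(2g-2+n)$, and their topology is bounded. Along a path of inessential vertices, rungs and sinks alternate. Since there are no links, such a path has at most three vertices. ∎

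**Proposition 9.** Let the $\mathcal A_k$ be free to all orders, and let $s$ be a formal variable. Let $a_j\in sM_D(\mathcal A)[[s]]$ have reduced coefficients, and let $y_{jk}\in\mathcal A_k[[s]]$. Put

$$L_j=\sum_ky_{jk}+\sum_{m\ge1}\frac1m\operatorname{tr}(a_j^m).$$

Then $\varphi_{g,n}(L_1,\dots,L_n)=F_{g,n}$ for $(g,n)\ne(0,1)$.

*Proof.* Each nonzero term $(a_j)_{u_1u_2}\cdots(a_j)_{u_mu_1}$ is a reduced word, so Theorem 2 applies. It gives a sum over leafless maps with a state and with one marked corner in each face that is not bare.

An automorphism fixing the marked corners fixes all corners, hence all forward strands and all edges. So $\operatorname{Aut}\Gamma$ acts freely on the markings. Forgetting the markings cancels the factors $1/m$ and gives

$$\varphi_{g,n}(L_1,\dots,L_n)=\sum_{\Gamma\text{ leafless}}\frac{w_0(\Gamma)}{|\operatorname{Aut}\Gamma|}.\tag{13}$$

Here $w_0$ is defined like $w$, except that a rung has its ordinary weight

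$$\tau\big((a_i)_{uv}(a_j)_{u'v'}\big)=\big(\Theta_{ij}(e_{vu'})\big)_{uv'}.$$

By freeness this vanishes unless $v$ and $v'$ have the same colour. So the colour constraint at a rung is automatic.

A *chain* is a maximal sequence of rungs in which consecutive rungs are joined by links. Its two sides, in faces $i$ and $j$ say, traverse it in opposite directions. For an open chain of $m$ rungs, summing over the internal indices and colours therefore gives $\big(\Theta_{ij}^m(e_{vu'})\big)_{uv'}$. The two outer edges have the colours of $v$ and $v'$.

A closed chain is the whole map and has type $(0,2)$. Closed chains of $m$ rungs contribute $\frac1m\operatorname{Tr}\Theta_{12}^m$ in total, where $1/m$ accounts for rotations. By (3), the only other leafless maps of that type are single annular sources. This gives (7).

If $2g-2+n>0$, all chains are open. Replacing each chain by one rung produces a skeleton $\Gamma'$. The maps that produce $\Gamma'$ are obtained by choosing a coloured chain for each rung, with the prescribed end colours. Their isomorphism classes are the orbits of $\operatorname{Aut}\Gamma'$ on these choices, and their automorphism groups are the stabilizers. Since $\sum_{m\ge1}\Theta_{ij}^m=\Lambda_{ij}$, their total contribution to (13) is $w(\Gamma')/|\operatorname{Aut}\Gamma'|$. ∎

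## 6. Proof of Theorem 3

The space $L^2(\mathcal M)$ is the orthogonal sum of $\mathbb C1$ and the spaces of alternating products of centred letters. Let $Q_j$ project onto the closed span of the products whose first letter has colour $j$.

The range of $Q_j$ is invariant under right multiplication by $\mathcal M_l$ for $l\ne j$. The range of $E+Q_j$ is invariant under right multiplication by $\mathcal M_j$. These algebras are self-adjoint, so in both cases the projection commutes with the right multiplications. We apply the projections entrywise.

**The idempotents.** Put $J_k=Tp_kT^{-1}$, so that

$$J_k\,Tp_l=\delta_{kl}\,Tp_l,\qquad Tp_l\in M_D(\mathcal M_l).$$

Apply $Q_j$ when $l\ne j$, and $E+Q_j$ when $l=j$. This gives

$$(Q_jJ_k)\,Tp_l=0\quad(l\ne j),\qquad(Q_jJ_k)\,Tp_j=(\delta_{kj}-\Pi_k)\,Tp_j .$$

Summing over $l$ and multiplying on the right by $T^{-1}$, we obtain

$$Q_jJ_k=(\delta_{kj}-\Pi_k)J_j.\tag{14}$$

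Applying $E$ yields $\Pi_k\Pi_j=\delta_{kj}\Pi_j$. Also $\sum_k\Pi_k=1$, and $\operatorname{tr}\Pi_k=\operatorname{tr}p_k$ because $\tau$ is a trace. So the $\Pi_k$ are complementary idempotents with the same ranks as the $p_k$. This proves (5).

**The factors.** Replace $T$ by $c^{-1}T$, so that $\Pi_k=p_k$. Then (14) gives

$$Q_k(p_kJ_k)=0.\tag{15}$$

Let $E_k$ be the conditional expectation onto $\mathcal M_k$. Since $E_k=E+E_kQ_k$, we get $E_k(p_kJ_k)=p_k$. On the other hand, $E_kJ_k=Tp_kE_k(T^{-1})$.

Hence $A_k'=p_kE_k(T^{-1})p_k$ satisfies $A_kA_k'=p_k$. The algebra $p_kM_D(\mathcal M_k)p_k$ is finite, so $A_k'$ is a two-sided inverse of $A_k$. Set $a=1-TA^{-1}$. Then

$$ap_k=p_k-TA_k'=p_k-(E_kJ_k)p_k .$$

This matrix has centred entries in $\mathcal M_k$, and $p_kap_k=0$. Thus $a$ is reduced.

**Summability.** Let $U=(1-a)^{-1}=AT^{-1}$. Then $p_kU=p_kJ_k$. So $EU=1$, and by (15) the matrix $p_kU$ has no component starting with colour $k$. In the identity

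$$U=1+\sum_k(ap_k)(p_kU),$$

multiplication by $ap_k$ therefore raises word length by exactly one. By induction, the component of $U$ of length $m$ is $a^m$. Hence $\sum_m\|a^m\|_2^2=\|U\|_2^2<\infty$.

**The converse.** Given (6), we have $(1-a)^{-1}=\sum_ma^m$ in $L^2$, and

$$Tp_kT^{-1}=c\,(1-a)p_k(1-a)^{-1}c^{-1}.$$

In $(1-a)p_k\sum_ma^m$, every term other than $p_k$ consists of alternating products of centred letters. Applying $E$ gives (5).

**The spectral radius.** For two alternating products of centred letters, freeness gives

$$\tau(b_1\cdots b_m\,b_m'\cdots b_1')=\prod_i\tau(b_ib_i').$$

So the $m$th power of $\xi\mapsto E(a\xi a')$ is $\xi\mapsto E(a^m\xi a'^m)$. This tends to zero by the Cauchy–Schwarz inequality. A linear map on a finite-dimensional space whose powers tend to zero has spectral radius less than one. ∎

## 7. Proof of Theorem 4

### 7.1. Holomorphy

The matrices $\Pi_k(z)$ are holomorphic off $\operatorname{spec}P$. If $c_0$ satisfies (5) at $z_0$, then

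$$c(z)=\sum_k\Pi_k(z)\,c_0\,p_k\tag{16}$$

is a holomorphic solution of (5) near $z_0$.

The block $A_k(z)$ is a matrix polynomial $A_k(z,t)$ evaluated at $t=x_k$. It is invertible over $L^\infty(\mu_k)$, so its determinant has no zero on $\Sigma_k$. We regard the entries of

$$a(z)p_k=p_k-c^{-1}Tp_kA_k^{-1}$$

as rational functions of $t$. They are jointly holomorphic near $\{z_0\}\times\Sigma_k$. So is a branch of $y_k=-\log\det A_k$, because $\Sigma_k\subset\mathbb R$ has arbitrarily small neighbourhoods with simply connected components.

By (9), all source weights and all $\Theta_{ij}$ are holomorphic. By Theorem 3, $\Theta_{ij}$ has spectral radius less than one. By Lemma 8, $F_{g,n}$ is thus locally a finite sum of holomorphic functions.

It remains to check independence of the choices. If face $j$ is bare, the weight depends on $z_j$ only through $y_{jk}$, and linearly. So $\partial_{z_j}$ removes the dependence on the branch of the logarithm.

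Any other choice of $c$ is $c\lambda$, with $\lambda(z)$ a block diagonal scalar matrix. This replaces $a$ by $\lambda^{-1}a\lambda$ and adds a scalar to each $y_k$. The conjugation leaves $\det(1-\Theta_{12})$ unchanged. It cancels in each state sum, since each index ranges over one block and occurs once as a row index and once as a column index. The added scalars are annihilated by $\varphi_{h,l}$, because a bare disc occurs only in type $(0,1)$.

Thus the right side of (10) is a well-defined holomorphic function on $(\mathbb C\setminus\operatorname{spec}P)^n$.

### 7.2. The expansion at infinity

Replace every $x_k$ by $sx_k$ in $T$, and choose $R>\sup_{|s|\le2}\|P(sx)\|$. The same construction gives a holomorphic function $\Psi(z_1,\dots,z_n;s)$ for $|z_j|>R$ and $|s|<2$. At $s=1$ it is the right side of (10).

The matrix $T(z,0)$ has scalar entries. Near $s=0$ we may therefore use (16) with $c_0=T(z,0)$. Then $A=1+O(s)$ and $a=O(s)$. The Taylor coefficients of $A_k$, $ap_k$ and $y_k$ are polynomials in $x_k$, and those of $a$ are reduced. The identity $T=c(1-a)A$ holds column by column as an identity of rational functions. So it also holds over $\mathcal A[[s]]$.

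Put $L(z)=\sum_ky_k+\sum_m\frac1m\operatorname{tr}a^m$. Since $\partial_zT=e_{11}$, we have modulo commutators

$$\begin{aligned}(z-P(sx))^{-1}&=\operatorname{tr}(T^{-1}\partial_zT)\\&\equiv\operatorname{tr}(c^{-1}\partial_zc)-\operatorname{tr}\big((1-a)^{-1}\partial_za\big)+\operatorname{tr}(A^{-1}\partial_zA)\\&\equiv\partial_z\log\det c-\partial_zL(z).\end{aligned}$$

For $(g,n)\ne(0,1)$, the form $\varphi_{g,n}$ annihilates commutators and scalars. Proposition 9 now gives

$$\varphi_{g,n}\big((z_1-P(sx))^{-1},\dots,(z_n-P(sx))^{-1}\big)=\Psi(z_1,\dots,z_n;s)$$

as power series in $s$.

Extract the coefficient of $\prod_jz_j^{-m_j-1}$ by integrating over large circles. On the left we obtain the polynomial $\varphi_{g,n}(P(sx)^{m_1},\dots,P(sx)^{m_n})$, or zero if some $m_j<0$. On the right we obtain a holomorphic function on $|s|<2$. The two have the same Taylor series, so they agree at $s=1$. This proves (10).

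### 7.3. Algebraicity

Call a function *Nash* if it is holomorphic and algebraic. Nash functions are closed under arithmetic operations, composition and differentiation, and they satisfy the implicit function theorem.

Let the $f_i$ in (9) be quotients of polynomials of bounded degree, whose denominators have no zeros on $\Sigma_k$. Then (9) is holomorphic in their coefficients. On the dense open set where the denominators have full degree and simple roots, we evaluate it by residues outside $\Sigma_k$. The result involves only the roots, and the values and derivatives of $W^{x_k}_{h,l}$ at the roots and at infinity. Hence (9) is a Nash function of the coefficients. It now suffices to choose $c(z)$ Nash.

Near $z_0$, use the block diagonal freedom to write

$$c(z)^{-1}=(1+\xi(z))\,c(z_0)^{-1},\qquad p_k\xi p_k=0\ \text{ for all }k.$$

For any small $\xi$ of this form, define $a(z,\xi)$ by the formula in §7.1. Then $\xi(z)$ solves $Ea(z,\xi)=0$. This is a Nash system with as many equations as unknowns.

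Put $a=a(z_0,0)$ and $\delta=\sum_kp_k\xi ap_k$. Then

$$1-a(z_0,\xi)=(1+\xi)(1-a)(1-\delta)^{-1}=1-a+\xi-\xi a+\delta-a\delta+O(\|\xi\|^2).$$

We have $Ea=E\delta=0$, and $E(a\delta)=E(a\xi a)$ by freeness. So the derivative of the system at $\xi=0$ is

$$\xi\mapsto E(a\xi a)-\xi .$$

It is injective by Theorem 3, hence invertible. The implicit function theorem shows that $\xi(z)$ is Nash. The logarithms disappear on differentiation, so (10) is algebraic. ∎

## 8. Proof of Theorem 5

Moments and classical cumulants are polynomials in each other. It therefore suffices to prove the corresponding expansion $M_N\sim\sum_gN^{-2g}M^{(g)}$ for

$$M_N=\mathbb E\prod_{j=1}^nN^{-1}\operatorname{Tr}\big(z_j-P(X)\big)^{-1}.$$

Here $\mathbb E$ is the actual expectation. The formal coefficients $M^{(g)}$ are polynomials in the correlators of $P$. They are holomorphic on $(\mathbb C\setminus\mathbb R)^n$, by Theorem 4 and because $W^P_{0,1}$ is a Cauchy transform.

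**Step 1: words of moderate length.** Consider a family of sequences $q_N$, each with an attached size $m$. Call the family *tame* if there is $C$ such that, for every $G$, there is $C_G$ with

$$\Big|q_N-\sum_{g<G}q^{(g)}N^{-2g}\Big|\le C_GC^mN^{-2G},\qquad|q^{(g)}|\le C_GC^m\quad(g<G)$$

for all large $N$ and $m\le\log^2N$. The constant $C$ must not depend on $G$. A product of a fixed number of tame families is tame.

We claim that the expectations $\mathbb E\prod_jN^{-1}\operatorname{Tr}w_j(X)$, for monomials $w_j$ of total degree $m$, form a tame family. For $N\ge m$, formula (12) with $Y=1$ holds for the random matrices. It writes this expectation as

$$\sum_{\alpha,\pi}N^{-2h(\alpha,\pi)}\prod_k\Big(N^{m_k+|\alpha_k^{-1}\pi_k|}\operatorname{Wg}(\alpha_k^{-1}\pi_k)\Big)\,\mathbb E\big[N^{-\#\alpha_k}\operatorname{Tr}_{\alpha_k}(X_k)\big].\tag{17}$$

Here $m_k$ counts the letters of colour $k$, and

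$$2h(\alpha,\pi)=\big(|\alpha|+|\alpha^{-1}\pi|-|\pi|\big)+\big(|\pi|+|\pi^{-1}\gamma|-|\gamma|\big).$$

Both brackets are nonnegative even integers. We need three estimates.

*(a) The number of terms.* For any $\sigma\in S_m$, at most $(h+1)4^mm^{3h}$ permutations $\alpha$ satisfy $|\alpha|+|\alpha^{-1}\sigma|-|\sigma|\le2h$.

To see this, merge the cycles of $\sigma$ into one by transpositions. This does not increase the left side, so we may assume that $\sigma$ is a full cycle. The permutations $\alpha$ then encode distinct rooted one-face maps with $m$ edges and genus at most $h$. The Harer–Zagier recursion [HZ] for the numbers of rooted one-face maps is

$$(m+1)\varepsilon_h(m)=(4m-2)\varepsilon_h(m-1)+(2m-1)(m-1)(2m-3)\varepsilon_{h-1}(m-2).$$

It gives $\varepsilon_h(m)\le4^mm^{3h}$ by induction. Applying the bound twice, at most $(h+1)^316^mm^{3h}$ pairs have $h(\alpha,\pi)=h$.

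*(b) The Weingarten factors.* Collins and Matsumoto [CM] show that for $\rho\in S_m$,

$$N^{m+|\rho|}\operatorname{Wg}(\rho)=(-1)^{|\rho|}\sum_{g\ge0}\nu_g(\rho)N^{-2g},\qquad0\le\nu_g(\rho)\le4^m(6m^{7/2})^g.$$

So these factors are tame.

*(c) The one-matrix factors.* Write $N^{-1}\operatorname{Tr}X_k^d=\tau(x_k^d)+\eta_d$. Then $\eta_d$ is real and $|\eta_d|\le2R_0^d$. Expand the product of traces into at most $2^m$ terms.

Consider a term with fewer than $2G$ factors $\eta$. The hypothesis, Cauchy's formula and the moment–cumulant formula give its expansion, with constants $C_G\max(1,R_1)^m$.

The same formulas give $\mathbb E\,\eta_d^{2G}\le C_GR_1^{2Gd}N^{-2G}$, since the $j$th cumulant of $\eta_d$ is $O(R_1^{jd}N^{-j})$. In a term with at least $2G$ factors $\eta$, apply Hölder's inequality to $2G$ of them and the deterministic bound to the rest. The term is at most $C_G(2\max(1,R_1))^mN^{-2G}$. So these factors are tame.

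Now expand the terms of (17) with $h<G$ using (b) and (c), absorbing powers of $m$ into $C_G2^m$. By (a), the terms with $h\ge G$ sum to at most $C_GC^mN^{-2G}$, because $m^3/N^2\to0$ uniformly in our range. This proves the claim. By Lemma 6, the coefficients are those of variables free to all orders.

**Step 2: large spectral parameters.** The polynomial $P^l$ has degree at most $l\deg P$, and the sum of the absolute values of its coefficients grows at most exponentially in $l$. Expand the resolvents in geometric series for $|z_j|\ge R$, where $R$ is large in terms of $P$, $R_0$ and $C$ only.

Step 1 applies to the terms whose total power $l$ satisfies $l\deg P\le\log^2N$, and their errors sum to $O(N^{-2G})$. The remaining terms, both in $M_N$ and in each $M^{(g)}$, sum to $O(e^{-c'\log^2N})$ for some $c'>0$. So the expansion holds uniformly for $|z_j|\ge R$, with $R$ independent of $G$.

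**Step 3: all non-real parameters.** Let $\Omega$ be a product of $n$ upper or lower half-planes, and let $\mathcal K\subset\Omega$ be compact. Fix a closed polydisc $\mathcal B\subset\Omega$ on which all $|z_j|>R$. Apply Hadamard's three-circles theorem along chains of polydiscs. This gives $\theta\in(0,1)$ and a compact set $\mathcal K'\subset\Omega$ such that

$$\sup_{\mathcal K}|f|\le\Big(\sup_{\mathcal B}|f|\Big)^\theta\Big(\sup_{\mathcal K'}|f|\Big)^{1-\theta}$$

for every $f$ holomorphic on $\Omega$.

Given $G$, choose an integer $G'\ge G/\theta$ and take $f=M_N-\sum_{g<G'}N^{-2g}M^{(g)}$. Since $|M_N|\le\prod_j|\operatorname{Im}z_j|^{-1}$, the function $f$ is bounded on $\mathcal K'$ uniformly in $N$. By Step 2 it is $O(N^{-2G'})$ on $\mathcal B$. Hence it is $O(N^{-2G})$ on $\mathcal K$. The terms with $G\le g<G'$ are also $O(N^{-2G})$ there and can be dropped. ∎
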